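\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=(\roman*),itemsep=3pt}
\title{The growth rate of square-free words over lists of size three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma=1.30176\ldots$ be the growth rate of ternary square-free words. We prove that, for any sequence of lists of size three and any $n\ge2$, at least $3\gamma^n$ square-free words of length $n$ can be chosen from the lists. The base $\gamma$ is optimal and was conjectured by Rosenfeld, who obtained the base $5/4$. Each change of list improves our bound by a constant factor, so the growth rate equals $\gamma$ exactly when the changes have density zero.

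The proof treats squares on at most three letters with weights coming from the ternary language. All other squares are controlled by a potential, in which the cost of a square is paid gradually while its second half is written.
\end{abstract}

\section{Introduction}
A word is \emph{square-free} if it has no factor $uu$ with $u$ nonempty. Such a factor is a \emph{square} of \emph{period} $|u|$. Thue showed that three letters suffice to write an infinite square-free word \cite{Thue}. The number $s_n$ of ternary square-free words of length $n$ is submultiplicative, so $\gamma=\lim s_n^{1/n}$ exists and $s_n\ge\gamma^n$. Improving a method of Kolpakov \cite{Kolpakov}, Shur \cite{ShurDLT,ShurNum} proved that
\begin{equation}\label{eq:gamma}
 1.3017597\le\gamma\le1.3017619.
\end{equation}

Let $L=(L_i)_{i\ge1}$ be a sequence of sets of letters, called \emph{lists}. A word \emph{respects} $L$ if its $i$th letter lies in $L_i$ for each $i$, and $N_n(L)$ denotes the number of square-free words of length $n$ that respect $L$. Grytczuk, Przyby{\l}o and Zhu \cite{GPZ} showed that $N_n(L)>0$ for lists of size four, and conjectured the same for size three. Rosenfeld proved this first for lists inside a four-letter alphabet \cite{R4}, and recently in general \cite{R}. He obtained $N_n(L)\ge c(5/4)^n$ and remarked that his computation allows the base $1.2685$. He conjectured that $N_n(L)\ge s_n$, and in particular that the correct base is $\gamma$ \cite[Section~8]{R}.

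We prove the second assertion. Let $k_n(L)$ be the number of indices $1\le i<n$ with $L_i\ne L_{i+1}$.

\begin{theorem}\label{thm:main}
For every sequence $L$ of lists of size three and every $n\ge2$,
\[
 N_n(L)\ge 3\cdot 1.0002^{\,k_n(L)}\,\gamma^n .
\]
In particular, lists of size at least three always admit at least $3\gamma^n$ square-free words of length~$n$.
\end{theorem}

Identical lists show that $\gamma$ cannot be increased. The theorem also determines the other sequences for which this rate is attained.

\begin{corollary}\label{cor:main}
A sequence $L$ of lists of size three satisfies $N_n(L)^{1/n}\to\gamma$ if and only if $k_n(L)=o(n)$. Moreover, for every $\delta>0$ there is $n_0$ such that $N_n(L)\ge s_n$ whenever $n\ge n_0$ and $k_n(L)\ge\delta n$.
\end{corollary}

We do not prove the inequality $N_n(L)\ge s_n$ for all $L$ and $n$.

The arguments of \cite{Kolpakov,ShurDLT,R4,R} handle squares of small period by weights on a finite automaton, and subtract a bound for the others. This subtraction costs something at every position, which we cannot afford. We therefore sort squares by their number of distinct letters. Squares on at most three letters are handled without loss, through the longest ternary suffix of the word. For the others we use a sum over partially written squares, an idea taken from the potential of Bui and Rosenfeld \cite{BR} (see also \cite[Section~3]{R}). The new point is that these partial squares occupy disjoint intervals of the word. This lets us pay for them in small instalments, which are covered by the extra freedom at changes of list. The certificate of \cite{R} is not used. Our only computer-assisted input is \eqref{eq:gamma}, and the other calculations fit in three small tables.

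Section~\ref{sec:potential} defines the potential and reduces Theorem~\ref{thm:main} to a statement suited to induction. Section~\ref{sec:ternary} collects estimates on ternary words. The induction is carried out in Section~\ref{sec:runs}, for runs of identical lists, and in Section~\ref{sec:changes}, for the remaining positions. Section~\ref{sec:open} discusses what is left open.

\section{A potential for squares with at least four letters}\label{sec:potential}
Fix $L$ and $n$. The lists after $L_n$ are irrelevant, so we assume that $L_i\ne L_{i+1}$ for $i\ge n$. In this section all words respect $L$. We write $w[j]$ for the $j$th letter of $w$ from the right.

Put $x=1/\gamma$ and $\xi=0.768$. By \eqref{eq:gamma}, $|x-0.76819|<10^{-6}$. Let $x_i=\xi$ if $i\ge1$ and $L_i\ne L_{i+1}$, and let $x_i=x$ for all other $i\ge0$. Note that $0.9997x<\xi<x/1.0002$. Set
\[
 (\lambda_3,\ldots,\lambda_7)=(0.441,\ 0.3,\ 0.212,\ 0.153,\ 0.113),
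 \qquad \lambda_j=0.71x^j\quad(j\ge8).
\]
For $q\ge4$ and $0\le r\le q$, define
\[
 p(q,r)=\sum_{j=0}^{r-1}\gamma^{q-1-j}(\lambda_{q-1}-\lambda_{q+j}),
 \qquad \psi(q,r)=x^{q-r}\min\{1.4,\,p(q,r)\}.
\]
Thus $\psi(q,0)=0$. For $r<q$, the \emph{charge} $\chi(q,r)=\psi(q,r+1)-\gamma\psi(q,r)$ satisfies
\begin{equation}\label{eq:charge}
 0\le\chi(q,r)\le\lambda_{q-1}-\lambda_{q+r}.
\end{equation}

\begin{lemma}\label{lem:paid}
We have $p(q,r)\ge0.82$ if $r\ge4$, $p(q,r)\ge1$ if $r\ge5$, and $p(q,r)\ge1.4$ if $r\ge9$ or $r=q$. In particular, $\psi(q,q)=1.4$, and $\chi(q,r)=0$ for $r\ge9$.
\end{lemma}
\begin{proof}
The sequence $\lambda_j-0.71x^j$ is nonincreasing, so $p(q,r)\ge0.71\sum_{j<r}x^j(1-x^{j+1})$. For $r=4,5,9$ this exceeds $0.826$, $1.008$, $1.458$ respectively. For $q=4,\ldots,8$, direct evaluation shows that $p(q,q)$ exceeds $1.401$, $1.406$, $1.412$, $1.402$, $1.402$.
\end{proof}

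Let $\tau(w)$ be the longest suffix of $w$ with at most three distinct letters. Let $t(w)$ be its length and $A(w)$ its set of letters. Suppose that $w$ is square-free and $t(w)<q\le|w|$, so that the last $q$ letters of $w$ include four distinct ones. Let $r\le|w|-q$ be maximal such that $w[j]=w[q+j]$ for $1\le j\le r$. Then $r<q$, and appending
\[
 y=w[q]\,w[q-1]\cdots w[r+1]
\]
to $w$ creates a square of period $q$. We call $(q,r)$ a \emph{threat} of $w$, with \emph{completion} $y$, if $wy$ respects $L$ and all its proper prefixes are square-free.

\begin{lemma}\label{lem:disjoint}
The intervals $[q,q+r]$ of the threats $(q,r)$ of $w$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Suppose that $(q,r)$ and $(q',r')$ are threats with $q'=q+j$ and $1\le j\le r$. Let $v$ be the suffix of $w$ of length $j$. Then $w[q']\cdots w[q+1]=v$. If $r'\ge q$, we also have $w[q'+j]\cdots w[q'+1]=v$, so $w$ contains $vv$. If $r'<q$, then $v$ is a proper prefix of the completion of $(q',r')$, while $wv$ ends with $vv$. Both cases are impossible.
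\end{proof}

The \emph{potential} and the \emph{load} of $w$ are the following sums over its threats:
\[
 \Psi(w)=\sum\psi(q,r),\qquad \ell(w)=\sum\chi(q,r).
\]
By \eqref{eq:charge} and Lemma~\ref{lem:disjoint}, for every $m\ge3$,
\begin{equation}\label{eq:load}
 \text{the threats with $q>m$ contribute at most $\lambda_m$ to $\ell(w)$.}
\end{equation}
In particular, $\ell(w)\le\lambda_{t(w)}$ when $t(w)\ge3$.

For a square-free word $w$ with $|w|\le n$, let $F(w)$ be $1.4\,x_{|w|}\cdots x_{n-1}$ times the number of square-free words of length $n$ with prefix $w$. The \emph{value} of a word $w$ is
\[
 \nu(w)=\begin{cases}
 \min\{1.4,\,F(w)+\Psi(w)\},&\text{$w$ is square-free and $|w|<n$},\\
 1.4,&\text{otherwise}.
 \end{cases}
\]
A letter $a\in L_{|w|+1}$ is \emph{admissible} after $w$ if $\tau(wa)$ is square-free. An admissible letter may complete a square with at least four letters. The next lemma shows that the potential has then paid for the lost extension.

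\begin{lemma}\label{lem:step}
If $\nu(w)<1.4$, then
\[
 \nu(w)\ge x_{|w|}\Bigl(\sum_{a\text{ admissible}}\nu(wa)-\ell(w)\Bigr).
\]
\end{lemma}
\begin{proof}
Here $w$ is square-free and $|w|<n$. If $wa$ is square-free, then $\nu(wa)\le F(wa)+\Psi(wa)$, and each threat $(q,r+1)$ of $wa$ comes from a threat $(q,r)$ of $w$ whose completion begins with $a$. If $a$ is admissible and $wa$ is not square-free, then $w$ has a threat $(q,q-1)$ with completion $a$, and $\nu(wa)=\psi(q,q)$. Each threat of $w$ is used for at most one letter. Therefore
\[
 \sum_{a\text{ admissible}}\nu(wa)\le\frac{F(w)}{x_{|w|}}+\sum_{(q,r)}\psi(q,r+1)
 =\frac{F(w)}{x_{|w|}}+\gamma\Psi(w)+\ell(w),
\]
and we conclude with $\gamma x_{|w|}\le1$.
\end{proof}

Call $w$ a \emph{reset word} if $\tau(w)$ has the form $abc$ or $babc$ with $a,b,c$ distinct. If $\tau(w)$ is square-free with three letters and $d\notin A(w)$, then $wd$ is a reset word, since the longest suffix of $w$ on two letters has length two or three. Sections~\ref{sec:ternary} to~\ref{sec:changes} prove the following statement.

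\begin{proposition}\label{prop:reset}
Every reset word $w$ satisfies $\nu(w)\ge1$. If moreover $w[1]\notin L_{|w|+1}$, then $\nu(w)=1.4$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $N_2(L)\ge6$ and $N_3(L)\ge12$, we may assume that $n\ge4$. Square-free words of length at most four have potential zero, so $F\ge\nu$ on them. Let $ab$ be square-free. If $L_3$ has two letters outside $\{a,b\}$, Proposition~\ref{prop:reset} gives $F(ab)\ge2\xi$. Otherwise $L_3=\{a,b,c\}$, and the reset words $abc$ and $abad$, with $d\in L_4\setminus\{a,b\}$, give $F(ab)\ge\xi+\xi^2$. Hence
\[
 1.4\,(\xi/x)^{k_n(L)}\,x^nN_n(L)=F(\varepsilon)\ge6\xi^2(\xi+\xi^2)>4.8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For each $\gamma'>\gamma$ there is $C$ with $s_m\le C\gamma'^{\,m}$ for all $m$. Cutting at the changes of list gives $N_n(L)\le C^{k_n(L)+1}\gamma'^{\,n}$. Both assertions follow from these two bounds and Theorem~\ref{thm:main}.
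\end{proof}

\section{Estimates on ternary square-free words}\label{sec:ternary}
We use Pansiot's encoding \cite{Pansiot}. The \emph{code} of a ternary word $w_1\cdots w_m$ without equal adjacent letters is the binary word of length $m-2$ whose $i$th symbol is $0$ if $w_{i+2}=w_i$, and $1$ otherwise. It determines the word up to renaming. A code is \emph{valid} if it encodes a square-free word. The words $abc$ and $babc$ have codes $1$ and $01$.

By \cite[Sections~2.1 and~2.2]{ShurCirc}, the codes of the minimal ternary squares of periods $2$ to $10$ are
\begin{equation}\label{eq:forbidden}
 00,\quad1111,\quad010101,\quad101010,\quad0110110110,\quad1101101101,\quad1011011011,
\end{equation}
and the four factors of length $14$ of $(0111)^\omega$. Those of period $11$ are the factors of length $20$ of $(01011010111)^\omega$.

Let $T_j(u)$ be the number of valid codes $uv$ with $|v|=j$. Clearly $T_j(u'u)\le T_j(u)$. Table~\ref{tab:counts} concerns words of length at most $22$, so it is obtained by avoiding the factors just listed. It also gives
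\begin{gather*}
 T_{j+1}(1)=T_j(10)+T_j(11),\qquad T_{j+1}(01)=T_j(010)+T_j(011),\\
 T_j(101)=T_{j+1}(10).
\end{gather*}

\begin{table}[ht]
\centering\small\setlength{\tabcolsep}{3.4pt}
\begin{tabular}{@{}l*{19}{r}@{}}
\toprule
$j$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18\\
\midrule
$T_j(10)$&1&1&2&3&3&5&7&9&12&16&21&28&37&49&63&84&112&146&189\\
$T_j(11)$&1&2&2&3&5&6&8&12&15&19&26&35&44&59&80&102&133&181&235\\
$T_j(010)$&1&1&2&2&2&3&5&6&7&10&14&18&23&31&40&53&72&91&\\
$T_j(011)$&1&2&2&3&5&6&8&11&15&19&26&34&43&58&79&100&131&176&\\
\bottomrule
\end{tabular}
\caption{Numbers of ternary square-free extensions.}\label{tab:counts}
\end{table}

For longer words we use an eigenfunction of the whole ternary language.

\begin{lemma}\label{lem:h}
There is a function $h:\{0,1\}^*\to[0,\infty)$, vanishing on invalid codes, such that $h(u)=x(h(u0)+h(u1))$ for all $u$, and
\begin{enumerate}
\item $h(01)=1$, $h(1)\ge1.17$, $h(10)\ge h(010)\ge0.41$ and $h(11)\ge h(011)\ge0.8$;
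\item $h(u)\le1$ if $|u|\ge2$, and $h(u)\le0.945$ if $|u|\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H_u(y)=\sum_jT_j(u)y^j$ for $0<y<x$. For valid $u$ we have $H_u=1+y(H_{u0}+H_{u1})$. Since $T_j(\varepsilon)=s_{j+2}/6\ge\gamma^{j+2}/6$, we have $H_\varepsilon(y)\to\infty$ as $y\to x$. Let $h$ be a pointwise limit of $H_u/H_\varepsilon\in[0,1]$ along a sequence $y\to x$. It satisfies the required equation and $h(vu)\le h(u)$. Every valid code of length four contains $0$, so $h(0)=xh(01)>0$. We rescale $h$ so that $h(01)=1$. Iterating the equation gives, for all $u,v,z$,
\begin{equation}\label{eq:difference}
 h(u)-h(vu)\ge x^{|z|}\bigl(h(uz)-h(vuz)\bigr).
\end{equation}

As in \cite{ShurCirc}, we record the gaps between zeros. For $J=j_1\cdots j_k\in\{1,2,3\}^*$, let $u_J=01^{j_1}0\cdots1^{j_k}0$ and $m_J=x^{|u_J|-2}h(u_J)$. Then
\[
 m_1+m_2+m_3=1,\qquad m_J=m_{J1}+m_{J2}+m_{J3},\qquad m_{jJ}\le x^{j+1}m_J .
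\]
The forbidden factors give $m_{11}=m_{222}=m_{322}=m_{333}=m_{1223}=0$.

Put $\beta=x^3h(1010)$. Then $m_{21}\le x\beta$, $m_{31}\le x^2\beta$ and $\beta\le x^2m_1$. With $\mu=m_{21}+m_{23}$, we have
\[
 \mu\le x\beta+x^3m_3,\qquad m_2\le(1+x^3)\mu,
\]
\[
 m_3\le(1+x^4)(m_{31}+m_{32})\le(1+x^4)(x^2\beta+x^4\mu).
\]
These yield $m_3\le1.47\beta$ and $m_2\le2.09\beta$, so $1-m_1\le3.56\beta\le3.56x^2m_1$. Also $m_1\le x^2(1-m_1)$. Hence $0.322\le m_1\le0.372$ and $\beta\ge0.17$. It follows that $h(010)=\gamma m_1\ge0.41$ and $h(011)=\gamma(1-m_1)\in[0.8,0.9]$. Since $h(01010)=0$, inequality \eqref{eq:difference} gives $h(1)\ge1+\beta$. This proves (i).

For (ii), we first show that $h(0u)=h(u)$ for $u=1101101110$. It suffices to show that $0uv$ is valid whenever $uv$ is. Otherwise $0uv$ begins with the code of a minimal square of some period $q$. This code has length $2q-2$ and period $q$, and comparison with the list above gives $q\ge11$. The prefix $011011011$ therefore occurs again at position $q+1$, where it must follow a $1$. So $uv$ contains $1011011011$, a contradiction.

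Since $u_{223}=0u$ and $u_{323}=01u$, we deduce that $m_{323}\le xm_{223}$. Consequently,
\begin{align*}
 m_3&\le(1+x^4)\bigl((x^4+x^7)m_1+xm_{223}\bigr)\le0.683m_1+1.036m_{223},\\
 m_1&=m_{13}+m_{121}+m_{123}+m_{1221}\le x^2m_3+x^5(m_1+m_3)+x^2m_{221}.
\end{align*}
Substituting the first bound in the second gives $m_1\le6.06m_{22}$, and then $m_3\le5.18m_{22}$. Thus $1\le(1+x^3)(m_1+m_3)+m_{22}\le18m_{22}$. Since $h(110110110)=0$, inequality \eqref{eq:difference} gives $h(1101)\le1-m_{22}<0.945$.

Finally, $h(0)=x$, $h(111)\le x^2$, $h(0101)\le xh(011)$ and $h(11)\le(x^2+x^3)h(1101)<1$. A valid code of length at least two ends with $0$, $01$ or $11$. One of length at least four ends with $0$, $011$, $111$, $0101$ or $1101$. This proves (ii).
\end{proof}

\section{Runs of identical lists}\label{sec:runs}
We prove Proposition~\ref{prop:reset} by downward induction on the length. It holds by definition for lengths at least $n$. \emph{In this section and the next, we fix $i$, assume the proposition for words longer than $i$, and only evaluate $\nu$ on words of length at least $i$.}

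When $\tau(w)$ is square-free with three letters, its code is called the \emph{type} of $w$. A code $u$ is \emph{branching} if $u0$ and $u1$ are both valid. Write $\varphi_t(y)=\xi(y-\lambda_t)$. We begin with the end of a run.

\begin{lemma}\label{lem:exit}
Suppose that $\tau(v)$ is square-free, $t=t(v)\ge4$ and $L_{|v|+1}\ne A(v)$. Then $\nu(v)\ge\varphi_t(1)$. Moreover:
\begin{enumerate}
\item if $L_{|v|+2}=A(v)$, then $\nu(v)\ge\varphi_t(1.4)$;
\item if $L_{|v|+2}\ne A(v)$, then $\nu(v)\ge\varphi_t(1.6)$ when two letters are admissible after $v$, and $\nu(v)=1.4$ when three are.
\end{enumerate}
If the type of $v$ is branching, at least two letters are admissible, so $\nu(v)\ge\varphi_t(1.4)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:step} with $\ell(v)\le\lambda_t\le0.3$. Every $d\in L_{|v|+1}\setminus A(v)$ is admissible, and there is at least one. By induction $\nu(vd)\ge1$, and $\nu(vd)=1.4$ in case (i). This proves the first bound and (i). In case (ii), the first bound applied to $va$ gives $\nu(va)\ge\varphi_5(1)>0.6$ for every admissible $a\in A(v)$. As $\varphi_4(2.2)>1.4$, this proves (ii). For a branching type, only $v[1]$ can fail to be admissible.
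\end{proof}

Now let $w$ have type $u$, put $A=A(w)$ and $t=t(w)=|u|+2$, and suppose that
\begin{equation}\label{eq:run}
 L_{|w|+1}=\cdots=L_{|w|+e}=A\ne L_{|w|+e+1},\qquad e\ge1.
\end{equation}
Put $\Lambda=t+e$. Let $\mathcal T$ be the tree of words $z\in A^*$ with $|z|\le e$ and $\tau(w)z$ square-free. The type of a node $z$ is the type of $wz$. Inside the run, the load is at most $\lambda_\Lambda$ except along one path. To measure the cost of this path, let $\pi=0.82$ if $t=3$ and $\pi=1$ if $t\ge4$, and set
\[
 \kappa_j=\max\bigl\{\pi,\ 1.4-(1+\gamma+\cdots+\gamma^{j-1})(\lambda_{t+j}-\lambda_\Lambda)\bigr\}\qquad(0<j<e).
\]

\begin{lemma}\label{lem:tree}
Let $G:\mathcal T\to(-\infty,1.4]$ satisfy $G(z)\le\nu(wz)$ at nodes without children, and
\begin{equation}\label{eq:sub}
 G(z)\le x_{|wz|}\Bigl(\sum_{za\in\mathcal T}G(za)-\lambda_\Lambda\Bigr)
\end{equation}
at all other nodes. Then $\nu(w)\ge G(\varepsilon)-E$, where $E$ is the maximum of $0$ and the numbers $x^{|z|}(G(z)-\kappa_{|z|})$ with $0<|z|<e$. In particular,
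\[
 E\le E_t(\Lambda)\coloneqq\max_{0\le j<e}\,(x+\cdots+x^j)(\lambda_{t+j}-\lambda_\Lambda).
\]
\end{lemma}
\begin{proof}
Consider a threat $(q,r)$ of $wz$ with $|z|<e$ and $q\le\Lambda$. If $r\le t+|z|$, its completion places the letter $w[t+1]\notin A$ at position $|w|+q-t$, where the list is $A$. So $r>t+|z|$, and $(q,r-|z|)$ is a threat of $w$ whose completion has $z$ as a proper prefix.

Call a threat $(q,r)$ of $w$ \emph{inner} if $q\le\Lambda$. We have just seen that then $r>t$, so its completion is shorter than $e$ and lies in $A^*$. Let $(q,r)$ and $(q',r')$ be inner, with $q<q'$. We have $w[q+t+1]=w[t+1]\notin A$, and $q+t+1<q'$ by Lemma~\ref{lem:disjoint}. The completion of $(q',r')$ cannot contain this letter, so $r'\ge q+t+1\ge9$. By Lemma~\ref{lem:paid}, only the inner threat of least period can still be charged.

If there is no inner threat, \eqref{eq:load} gives $\ell(wz)\le\lambda_\Lambda$ for $|z|<e$. Lemma~\ref{lem:step} and induction from the leaves then give $\nu(wz)\ge G(z)$ for all $z$. Otherwise, let $(q,r)$ be the inner threat of least period and $y$ its completion. The same induction gives $\nu(wz)\ge G(z)$ whenever $z$ is not a proper prefix of $y$. The word $\tau(w)y$ is shorter than $q$, so it also occurs in the first half of the square ending $wy$. It is thus square-free, and $y\in\mathcal T$.

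Let $y_j$ be the prefix of $y$ of length $j$, and let $k\le|y|$ be least with $\nu(wy_k)=1.4$. We may assume that $k\ge1$. For $j<k$, \eqref{eq:load} gives $\ell(wy_j)\le\lambda_\Lambda+\eta_j$, where
\[
 \eta_j=\min\{\chi(q,r+j),\ \lambda_{q-1}-\lambda_\Lambda\}.
\]
Applying Lemma~\ref{lem:step} and \eqref{eq:sub} along $y_k$, we obtain
\[
 G(\varepsilon)-\nu(w)\le x_{|w|}\,x^{k-1}\bigl(S+G(y_k)-1.4\bigr),
 \qquad S=\sum_{j<k}\gamma^{k-1-j}\eta_j .
\]
Since $q-1\ge t+k$, we have $S\le(1+\cdots+\gamma^{k-1})(\lambda_{t+k}-\lambda_\Lambda)$. Since $r>t$, Lemma~\ref{lem:paid} also gives $S\le\psi(q,r+k)-\gamma^k\psi(q,r)\le1.4-\pi$. Thus $S\le1.4-\kappa_k$, as required.
\end{proof}

\begin{lemma}\label{lem:run}
Under \eqref{eq:run}, the value of $w$ is bounded below as follows.
\begin{center}
\begin{tabular}{@{}lcccccc@{}}
\toprule
type $u$&$1$&$01$&$10$&$11$&$010$&$011$\\
\midrule
$\nu(w)\ge$&$1$&$1$&$0.35$&$0.55$&$0.25$&$0.55$\\
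\bottomrule
\end{tabular}
\end{center}
If $u=1$ and $e=1$, then $\nu(w)\ge1.067$.
\end{lemma}
\begin{proof}
We construct a function $G$ for Lemma~\ref{lem:tree} in each of three ranges of $\Lambda$.

\medskip\noindent\textbf{Short runs: $\Lambda\le10$.}
Take $\lambda\ge\lambda_\Lambda$ as in Table~\ref{tab:short}, and write $\varphi(y)=\xi(y-\lambda)$ and $\varphi^2=\varphi\circ\varphi$. We only need codes of length at most nine, for which just the first four words of \eqref{eq:forbidden} matter. A valid code is a \emph{$P$-code} if it ends with $01$ but not $0101$, and a \emph{$Q$-code} if it ends with $11$ but not $111$. Both kinds are branching. If $v$ is a $P$-code, then $v1$ and $v011$ are $Q$-codes. If $v$ is a $Q$-code, then $v01$ and $v101$ are $P$-codes.

Consider first a node of depth $e-1$ with a branching type $v$, and suppose that $m=T_2(v)$ is $2$ or $3$. Its $m$ ternary extensions by two letters end with distinct letters. The list $L_{|w|+e+1}$ either has two letters outside $A$, or has one such letter and misses only one letter of $A$. So the two children of the node have at least $m+1$ admissible letters in total. By Lemma~\ref{lem:exit}, their values sum to at least $2\varphi(1.4)$ if $m=3$, and to at least $\varphi(1)+\varphi(1.6)$ if $m=2$. We have $m=3$ for $P$-codes and for the code $1$, and $m=2$ for $Q$-codes.

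We therefore define the following numbers, replacing each by $1.4$ whenever it exceeds $1.4$:
\begin{gather*}
 P_{-1}=Q_{-1}=1,\qquad P_0=Q_0=\varphi(1.4),\\
 P_1=\varphi\bigl(2\varphi(1.4)\bigr),\qquad Q_1=\varphi\bigl(\varphi(1)+\varphi(1.6)\bigr),\\
 P_k=\varphi\bigl(Q_{k-1}+\varphi^2(Q_{k-3})\bigr),\qquad
 Q_k=\varphi\bigl(\varphi(P_{k-2})+\varphi^2(P_{k-3})\bigr)\qquad(k\ge2).
\end{gather*}
Set $G=P_k$ or $G=Q_k$ at the nodes of depth $e-k$ whose type is a $P$-code or a $Q$-code. Set $G(z)=\nu(wz)$ at the children of the nodes considered in the previous paragraph, and $G=\varphi(1)$ at the remaining nodes of depth $e$. Set $G=0$ at a node of smaller depth with type $01010$, which has no children. At each remaining node, apply $\varphi$ to the sum over its children, omitting the type $01010$ and truncating at $1.4$. For $u=1$ and $e=1$ we take $G(\varepsilon)=P_1$.

This function satisfies the hypotheses of Lemma~\ref{lem:tree}. For $u=01,10,11,010,011$, its value at the root is respectively
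\[
 P_e,\quad\varphi(P_{e-1}),\quad Q_e,\quad\varphi^2(Q_{e-2}),\quad Q_e .
\]
For $u=1$ and $e\ge2$ it is $\min\{1.4,\varphi(\varphi(P_{e-2})+Q_{e-1})\}$. We make one adjustment. For $u=01$ and $e=3$, the code $0101$ is branching with $m=2$, so its node may be given $Q_1$. Then $G(\varepsilon)=\varphi(\varphi(Q_1)+Q_2)$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}ccll@{}}
\toprule
$\Lambda$&$\lambda$&$P_1,P_2,\ldots$&$Q_1,Q_2,\ldots$\\
\midrule
4&0.3&1.067&\\
5&0.212&1.238&1.120\\
6&0.153&1.353, 1.124&1.235, 0.650\\
7&0.113&1.4, 1.257&1.313, 0.764, 1.002\\
8&0.087&1.4, 1.343, 0.943, 1.284&1.364, 0.838, 1.073, 1.217\\
9, 10&0.067&1.4, 1.4, 1.030, 1.379, 1.282, 1.220&1.4, 0.895, 1.128, 1.299, 1.081, 1.119\\
\bottomrule
\end{tabular}
\caption{The recursion for short runs, rounded down.}\label{tab:short}
\end{table}

The results are in the upper part of Table~\ref{tab:values}, and subtracting the bound on $E$ gives the lemma in each case. The entry marked $*$ uses the definition of $E$ itself: both nodes of depth one have $G<0.93<\kappa_1$, so $E\le(x+x^2)(\lambda_5-\lambda_6)<0.081$.

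\begin{table}[ht]
\centering\small
\begin{tabular}{@{}c|ll|llll|lll@{}}
\toprule
$\Lambda$&$u=1$&$E_3$&$u=01$&$u=10$&$u=11$&$E_4$&$u=010$&$u=011$&$E_5$\\
\midrule
4&1.067&0&&&&&&&\\
5&1.110&0.068&1.238&0.537&1.120&0&&&\\
6&1.090&$0.081^*$&1.124&0.921&0.650&0.046&0.382&1.235&0\\
7&1.357&0.144&1.208&0.878&1.002&0.077&0.429&0.764&0.031\\
8&1.373&0.172&1.284&0.657&1.217&0.097&0.686&1.073&0.052\\
9&1.4&0.199&1.282&1.008&1.081&0.118&0.437&1.299&0.067\\
10&1.4&0.219&1.220&0.933&1.119&0.139&0.574&1.081&0.085\\
\midrule
11&1.4&0.235&1.16&0.80&1.09&0.155&0.59&0.95&0.101\\
12&1.4&0.248&1.20&0.85&1.06&0.168&0.55&1.04&0.113\\
13&1.4&0.257&1.18&0.86&1.02&0.177&0.47&1.09&0.123\\
14&1.4&0.264&1.24&0.90&1.11&0.184&0.55&1.07&0.130\\
15--18&1.4&0.288&1.27&0.89&1.10&0.208&0.58&1.09&0.156\\
19--22&1.4&0.288&1.36&0.96&1.16&0.208&0.59&1.16&0.156\\
\bottomrule
\end{tabular}
\caption{Lower bounds on $G(\varepsilon)$ for each type $u$, and upper bounds on $E$.}\label{tab:values}
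\end{table}

\medskip\noindent\textbf{Intermediate runs: $11\le\Lambda\le22$.}
Put $a_j(v)=x^{j+1}T_j(v)$. Let $\theta=0.96$, $0.93$, $0.88$, $0.84$ for $\Lambda$ in the ranges $11$--$12$, $13$--$14$, $15$--$18$, $19$--$22$ respectively. At a node of type $v$ and depth $e-k$, set
\[
 G=\theta\,a_k(v)-\lambda_\Lambda\sum_{j<k}a_j(v).
\]
At the root, multiply this number by $0.9997$ and truncate it at $1.4$. Since $a_0(v)=x$ and $a_{j+1}(v)=x(a_j(v0)+a_j(v1))$, inequality \eqref{eq:sub} holds. At depth $e$ we have $G=\theta x\le\varphi_\Lambda(1)$, and at the other nodes without children $G<0$.

It remains to check that $G\le1.4$ below the root. There, either $v$ ends with $10$ or $11$ and $k\le\Lambda-4$, or $v$ ends with $101$ and $k\le\Lambda-5$. By Table~\ref{tab:counts}, $a_k(v)$ is at most $1.456$, $1.503$, $1.59$, $1.65$ in the four ranges, so $\theta a_k(v)<1.4$. Evaluating $G(\varepsilon)$ from Table~\ref{tab:counts} gives the lower part of Table~\ref{tab:values}, and the lemma follows again by subtraction.

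\medskip\noindent\textbf{Long runs: $\Lambda\ge23$.}
At a node of type $v$ and depth $e-k$, set
\[
 G=1.057\,h(v)-\lambda_\Lambda\sum_{j\le k}a_j(v),
\]
with the same modification at the root. Then \eqref{eq:sub} holds, and $G<0$ at nodes without children of depth less than $e$. Consider a node of depth $e$. If $v$ is branching, Lemma~\ref{lem:h} gives $G<1<\varphi_\Lambda(1.4)$. If it is not, then $h(v)\le0.945x$, so $G\le0.7674-x\lambda_\Lambda\le\varphi_\Lambda(1)$. In both cases $G\le\nu$ by Lemma~\ref{lem:exit}.

Below the root we have $G\le1.057<\kappa_1$. If $t=3$, this gives $E\le x^2(1.057-0.82)<0.14$. If $t\ge4$, the nodes of depth at least two have types of length at least four. So $G<1$ at these nodes, and $E=0$.

Finally we bound the sum at the root. For each of the six types $u$, Table~\ref{tab:counts} gives the numbers $a_j(u)$ with $t+j\le22$. Their sum is at most $36.2$ and the last two are at most $2.2$. For $u=01$ these bounds improve to $29$ and $1.8$. Since valid codes avoid $00$, we have $a_{j+2}\le xa_{j+1}+x^2a_j$. As $1.25x+x^2<1.25^2$, it follows that $a_j(u)\le2.2\cdot1.25^{\,t+j-21}$ for $t+j\ge21$, again with $1.8$ for $u=01$. Hence
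\[
 \sum_{j\le e}a_j(u)\le40\cdot1.25^{\Lambda-23},\qquad
 \text{and}\quad\sum_{j\le e}a_j(u)\le32\cdot1.25^{\Lambda-23}\ \text{ if }u=01 .
\]
Since $\lambda_\Lambda\le0.00165\,x^{\Lambda-23}$, the term subtracted at the root is at most $0.066$, and at most $0.053$ if $u=01$. By Lemma~\ref{lem:h}, $G(\varepsilon)-E$ exceeds $1.03$ for $u=1$ and $1.003$ for $u=01$. It exceeds $0.36$ for $u=10,010$, and $0.77$ for $u=11,011$.
\end{proof}

\section{Changes of list}\label{sec:changes}
\begin{proof}[Proof of Proposition~\ref{prop:reset}]
Let $w$ be a reset word of length $i$ with $\nu(w)<1.4$. Write $\tau(w)=abc$ or $babc$, and put $t=t(w)$, $A=\{a,b,c\}$, $B=L_{i+1}$ and $C=L_{i+2}$. If $B=A$, Lemma~\ref{lem:run} applies. So assume that $B\ne A$, and let
\[
 \Sigma=\sum_{f\text{ admissible}}\nu(wf)-\ell(w).
\]
By Lemma~\ref{lem:step}, it suffices to prove that $\Sigma\ge1.303>1/\xi$, and that $\Sigma\ge1.823>1.4/\xi$ when $c\notin B$.

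Every letter of $B$ other than $c$ is admissible, and those outside $A$ contribute at least $1$ by induction. When $wa$ respects $L$, it has the branching type $11$ or $011$. When $wb$ respects $L$, it has type $10$ or $010$. Lemma~\ref{lem:run} applies to these words if $C=A$. If $C\ne A$, Lemma~\ref{lem:exit} gives
\begin{equation}\label{eq:children}
 \nu(wa)\ge\varphi_4(1.4)=0.8448,\qquad \nu(wb)\ge\varphi_4(1)=0.5376 .
\end{equation}
In all cases, every admissible letter $f$ satisfies
\begin{equation}\label{eq:any}
 \nu(wf)-\lambda_t\ge-0.091 .
\end{equation}

\medskip\noindent\textbf{Case $c\notin B$.}
If $B$ has at least two letters outside $A$, then \eqref{eq:any}, applied to the third letter, gives $\Sigma\ge1.909$. Otherwise $B=\{a,b,d\}$ with $d\notin A$. If $C=A$, then $\nu(wd)=1.4$ by induction, and $\Sigma\ge1.4+0.55-0.091=1.859$. If $C\ne A$, then \eqref{eq:children} gives $\Sigma\ge1.941$.

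\medskip\noindent\textbf{Case $c\in B$.}
If $B$ has two letters outside $A$, then $\Sigma\ge2-\lambda_3=1.559$. So let $B=\{c,f,d\}$ with $f\in\{a,b\}$ and $d\notin A$. If $\nu(wd)=1.4$, then $\Sigma\ge1.309$ by \eqref{eq:any}. We may thus assume that $wd$ is square-free and, by induction, that $d\in C$. In particular $C\ne A$. If two letters are admissible after $wf$, Lemma~\ref{lem:exit} gives $\Sigma\ge1+0.8448-0.441>1.4$.

In the remaining situation, $d$ is the only admissible letter after $wf$. This forces $f=b$ and $C=B=\{b,c,d\}$. If $t=4$, then $\Sigma\ge1+\varphi_5(1)-\lambda_4>1.305$.

Suppose that $t=3$. Then $w$ has no threat of period four. Indeed, a completion of length at least two would have $a\notin C$ as its second letter, and a completion of length one would be $d$. So $\ell(w)\le\lambda_4$.

If $L_{i+3}\ne B$, the word $wd$ has type $1$ and satisfies \eqref{eq:run} with $e=1$. Lemma~\ref{lem:run} and \eqref{eq:children} give $\Sigma\ge1.067+0.5376-0.3>1.304$.

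If $L_{i+3}=B$, consider a threat of $wb$ of period five. Its completion cannot have a second letter, which would be $a\notin L_{i+3}$. So if this threat exists, $wbd$ ends with a square, and $\nu(wb)\ge\varphi_4(1.4)$ by Lemma~\ref{lem:step}. If it does not exist, then $\ell(wb)\le\lambda_5$ and $\nu(wb)\ge\varphi_5(1)$. Either way $\nu(wb)>0.605$, and $\Sigma>1+0.605-0.3=1.305$.
\end{proof}

\section{Open problems}\label{sec:open}

\paragraph{The exact count.}
Rosenfeld's inequality $N_n(L)\ge s_n$ remains open in general. By Corollary~\ref{cor:main}, counterexamples of growing length would have only $o(n)$ changes of list. Our method loses a constant factor at the two ends of the word, and it uses $\gamma^e$ in place of the exact number of extensions along a long run. Both losses would have to be removed.

\paragraph{Adaptive lists.}
The results of \cite{R} include an online version, where each list is chosen after the previous letters are known. Our proof uses that the lists are fixed in advance: the end of a run is the same for all words of the tree $\mathcal T$, and a threat is ignored when its completion does not respect $L$. We do not know whether an adaptive adversary can force a growth rate below~$\gamma$.

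\end{document}
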